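\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\I{\mathcal{I}}
\def\g{\mathfrak{g}}
\def\gb{\bar{\mathfrak{g}}}
\def\LL{\mathcal{L}}
\def\PP{\mathcal{P}}
\def\QQ{\mathcal{Q}}
\def\e{\epsilon}
\def\supp{\operatorname{supp}}
\def\re{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the necessity of null convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the null convexity criterion is necessary for unique continuation of Klein--Gordon fields with smooth potentials from the boundary of an asymptotically anti-de Sitter spacetime. There are three results: (1) On every conformal boundary, the non-strict form of the criterion is necessary. (2) For causally convex regions of the standard boundary $\RR\times S^{n-1}$, $n\ge3$, the strict criterion on a subdomain is both necessary and sufficient. (3) Unique continuation can fail without trapped null geodesics, even in anti-de Sitter space itself.
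\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\I$ be a smooth manifold of dimension $n\ge2$. An {\it asymptotically anti-de Sitter spacetime} with conformal boundary $\I$ is $(0,\rho_0)\times\I$ with a smooth Lorentzian metric
$$ g=\rho^{-2}(d\rho^2+\mathsf g_\rho),\qquad \mathsf g_\rho=\g+\rho^2\gb+O(\rho^3). $$
Here $\g$ is a Lorentzian metric on $\I$. The remainder estimate is locally uniform, and persists after applying $\rho\partial_\rho$ and derivatives along $\I$. We fix $\mu\in\RR$ and consider
\begin{equation}\label{KG}
(\Box_g+\mu)u=Vu .
\end{equation}
For an open set $D\subset\I$, a smooth function on $[0,\rho_1)\times D$ is {\it flat} if it vanishes to infinite order on $\rho=0$. A {\it counterexample over $D$} is a pair of flat complex-valued functions $u,V$ on some $[0,\rho_1)\times D$ which satisfies \eqref{KG}, with $\supp u=[0,\rho_1)\times D$.

\subsection{Generalized null convexity criterion}

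For a function $\eta$ on $\I$ and a tangent vector $X$, put
$$ \LL\eta(X):=(\nabla^2\eta-\eta\,\gb)(X,X), $$
where $\nabla$ is the connection of $\g$. A relatively compact domain $D$ with smooth boundary satisfies the {\it generalized null convexity criterion} (GNCC) if there are $\eta\in C^4(\overline D)$ and $c>0$ such that
$$ \eta>0 \text{ in } D,\qquad \eta=0\text{ on }\partial D,\qquad \LL\eta(X)>c\,\eta\,|X|^2 $$
for all null vectors $X\neq0$ over $D$. The norm is that of an auxiliary Riemannian metric. Chatzikaleas and Shao introduced this condition in 2022, extending \cite{HS1}, \cite{HS2} and \cite{MS}. The following is a special case of their theorem.

\begin{thm}[\cite{CS}]\label{CS thm}
Suppose that $\I$ has a function with timelike gradient and that $D$ satisfies the GNCC. If $u,V$ are flat over a neighborhood of $\overline D$ and satisfy \eqref{KG}, then $u=0$ in a neighborhood of $\{0\}\times D$.
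\end{thm}

The GNCC is also the geometric hypothesis in the bulk-boundary correspondence for the Einstein equations (\cite{HS3}). To our knowledge, whether it is necessary for unique continuation has remained open.

\subsection{Weak null convexity}

Geodesics are always affinely parametrized. We call an upper semicontinuous function $\eta:\I\to[0,\infty)$ {\it weakly null convex} if, for every null geodesic $\gamma$ of $\g$, the function $f=\eta\circ\gamma$ is continuous and
\begin{equation}\label{weak}
f''\ge\gb(\dot\gamma,\dot\gamma)f
\end{equation}
in the sense of distributions. This is the inequality of the GNCC with $c=0$, without strictness or smoothness. In section \ref{sec nec}, we prove that a compact set $K\subset\I$ either supports a nonzero weakly null convex function, or has a neighborhood over which there is a counterexample (Theorem \ref{nec}).

\subsection{The standard boundary}

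The {\it standard boundary} is
$$ \I=\RR\times S^{n-1},\qquad \g=-dt^2+g_S,\qquad \gb=-\tfrac12(dt^2+g_S), $$
where $g_S$ is the round metric. It is the boundary of anti-de Sitter space and, for $n\ge3$, of the Schwarzschild and Kerr anti-de Sitter spacetimes. A set is {\it causally convex} if it contains every causal curve whose endpoints it contains. For such sets, section \ref{sec std} removes the difference between the weak and the strict condition.

\begin{thm}\label{main}
Assume that the boundary is standard and $n\ge3$. For a causally convex open set $D\subset\I$, these statements are equivalent:
\begin{itemize}
\item[1.] Some nonempty domain $D'\subset\subset D$ satisfies the GNCC.
\item[2.] Some nonzero weakly null convex function has compact support in $D$.
\item[3.] There is an open set $D''\subset\subset D$ over which no counterexample exists.
\end{itemize}
When they hold, $D'$ can be chosen as the region between two spacelike Cauchy hypersurfaces.
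\end{thm}

\subsection{Trapped geodesics}

A {\it height function} along a null geodesic $\gamma$ of $\I$ is a solution of $y''=\gb(\dot\gamma,\dot\gamma)y$. Null geodesics of $g$ which stay close to $\I$ follow, to leading order, the curves $(\rho,x)=(\e y(s),\gamma(s))$ with $y>0$. Accordingly, we call $D$ {\it nontrapping} if no maximal null geodesic segment in $D$ carries a positive height function. The GNCC excludes trapping (\cite{MS}, \cite{CS}). In the opposite direction, Guisset and Shao (\cite{GS}) adapted the construction of Alinhac and Baouendi (\cite{AB}) to obtain counterexamples from families of trapped geodesics. Together with \cite{HS1}, this identifies $\pi$ as the critical length of time strips in anti-de Sitter space.

In section \ref{sec slab}, we show that trapping is not the only obstruction. There are counterexamples over nontrapping domains arbitrarily $C^\infty$-close to the strip $\{0<t<\pi\}$ (Theorem \ref{slab}).

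\subsection{Method}

Superposing approximate solutions and defining $V$ as a quotient is the classical approach of Pli\'s, Cohen, H\"ormander (\cite{H}) and \cite{AB}. We use it with short beams, each of which ends inside much larger beams that may travel in other directions. The region that can be filled in this way is an analogue of the lamination hull in the theory of rank-one convexity (see \cite{M}), and its lower boundary is weakly null convex.

For a general boundary, and for $n=2$, we do not prove that weak null convexity implies the GNCC. As in \cite{AB} and \cite{GS}, our potentials are complex and depend on time. We make no claim about $V=0$ or the Einstein equations.

\section{\bf Preliminary}

The following conventions are used throughout.
\begin{itemize}
\item $G$ : the inverse of $d\rho^2+\mathsf g_\rho$, extended complex bilinearly.
\item $\PP$ : the operator $\rho^{-2}(\Box_g+\mu)$, with principal part $G^{ab}\partial_a\partial_b$.
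\item $|\cdot|$ : the norm of the product of $d\rho^2$ and the auxiliary metric.
\item $J^{\pm}$ : the causal future and past in $\I$.
\item $c,C$ : positive constants which may change from line to line.
\end{itemize}
Over a relatively compact subset of $\I$, a function is {\it tempered} if it and each of its derivatives are bounded by powers of $1/\rho$. In sections \ref{sec pre2} and \ref{sec nec}, flatness is meant uniformly: every derivative is $O(\rho^N)$ for every $N$. The flat functions form an ideal in the ring of tempered functions. We decrease $\rho_1<1$ whenever needed.\label{sec pre2}

Let $y_0>0$ be a height function along $\gamma$ and let $\tilde s=\int y_0^{-2}ds$. Then
\begin{equation}\label{Liouville}
f''-\gb(\dot\gamma,\dot\gamma)f=y_0^{-3}\,\partial_{\tilde s}^2(f/y_0).
\end{equation}
Thus the height functions are the products of $y_0$ with affine functions of $\tilde s$. On an open interval, $f$ is continuous and satisfies \eqref{weak} exactly when $f/y_0$ is convex in $\tilde s$.

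An embedded segment $\gamma:[a,b]\to\I$ is {\it regular} if it is an integral curve of $Z=\nabla\varphi$, where $\varphi$ is a smooth real solution of $\g(\nabla\varphi,\nabla\varphi)=0$ near the segment. The integral curves of $Z$ are null geodesics. By local solvability of the eikonal equation, every null geodesic is regular near each of its points.

Take a regular segment and a positive height function $y_0$ along it. Choose coordinates $(s,z_2,\dots,z_n)$ near the segment in which $Z=\partial_s$ and $\gamma(s)=(s,0)$. Extend $y_0$ to a positive solution of $Z^2y_0=\gb(Z,Z)y_0$. Then $R:=Zy_0/y_0$ solves the Riccati equation
\begin{equation}\label{Riccati}
ZR+R^2=\gb(Z,Z).
\end{equation}
For $(x,y)\in\I\times(0,\infty)$ with $x$ near the segment, put
$$ z_1=\frac{y}{y_0(x)}-1,\qquad z=(z_1,\dots,z_n),\qquad W=Z+Ry\,\partial_y . $$
In the coordinates $(s,z)$ we have $W=\partial_s$ and $\partial_y=y_0^{-1}\partial_{z_1}$.

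\begin{defn}
For small $\delta>0$, the compact set
$$ T=\{a-\delta\le s\le b+\delta,\ |z|\le3\delta\}\subset\I\times(0,\infty) $$
is called a {\it tube}. Its {\it core}, its {\it ends} and its {\it inner part} are, respectively,
\begin{gather*}
B=\{a<s<b,\ |z|<\delta\},\qquad N=T\setminus\{a<s<b\},\\
T'=\{a\le s\le b,\ |z|\le2\delta\}.
\end{gather*}
\end{defn}

For a complex-valued function $U$, define
$$ \Delta(U):=|U|+\min_{\vartheta\in\RR}|\re(e^{i\vartheta}dU)|. $$
If $\Delta(U)>0$, the zero set of $U$ is a submanifold of codimension two, possibly empty. The next lemma is a version of the usual correction on the zero set (compare \cite{H}, \cite{AB}).

\begin{lem}\label{division}
Let $D\subset\subset\I$ be open, and let $\QQ$ be a second order operator on $(0,\rho_1)\times D$ with tempered coefficients and principal part $G^{ab}\partial_a\partial_b$. Suppose that $U$ is tempered, $\QQ U$ is flat, and $\Delta(U)\ge\rho^C$. Then there are flat functions $a,V_0$ such that
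$$ \QQ\big((1+a)U\big)=V_0U . $$
\end{lem}

\begin{proof}
Put $G_1=G(dU,d\overline U)$ and $G_2=G(dU,dU)$. Since $G$ is uniformly Lorentzian, each real cotangent space has a hyperplane on which $G(\xi,\xi)\ge c|\xi|^2$. For some $\vartheta$, the covector $\xi=\re(e^{i\vartheta}dU)$ lies in this hyperplane. Also $2G(\xi,\xi)=G_1+\re(e^{2i\vartheta}G_2)$. Hence $S=|G_1|^2+|G_2|^2+|U|^2$ is bounded below by a power of $\rho$. The functions $b_1=\overline{G_1}/S$, $b_2=\overline{G_2}/S$ and $b_3=\overline U/S$ are therefore tempered, and
$$ b_1G_1+b_2G_2+b_3U=1 . $$

We construct flat functions $F_m,f_m,e_m$ such that
\begin{equation}\label{formal}
\QQ\big((1+F_0+\dots+F_{m-1})U\big)=f_m\overline U^m+e_mU .
\end{equation}
Start with $f_0=\QQ U$ and $e_0=0$. Given \eqref{formal}, set
$$ F_m=-f_m\left(\frac{b_1\overline U^{m+1}}{2(m+1)}+\frac{b_2U\overline U^m}{2}\right). $$
Modulo flat multiples of $U$ and of $\overline U^{m+1}$,
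$$ \QQ(F_mU)\equiv2G(dU,dF_m)\equiv-f_m(b_1G_1+b_2G_2)\overline U^m\equiv-f_m\overline U^m . $$
This gives \eqref{formal} for $m+1$.

Let $\kappa\in C_c^\infty(\CC)$ equal $1$ near $0$, and put $a_m=\kappa(\lambda_mU)F_m$ with $\lambda_m\ge1$. For $m\ge2$, both $a_m$ and $\QQ(a_mU)/U$ are finite sums of terms
$$ \lambda_m^{-k}\,f\,H(\lambda_mU),\qquad k\ge m-1, $$
where the flat function $f$ and $H\in C_c^{m-2}(\CC)$ do not depend on $\lambda_m$. This is because $F_mU$ is homogeneous of degree $m+2$ in $U,\overline U$. We may thus choose $\lambda_m$ so large that all derivatives of order at most $m-2$ of these two functions are bounded by $2^{-m}\rho^m$. Then $a=\sum a_m$ is flat.

For each $m\ge2$, off the zero set of $U$,
$$ \frac{\QQ((1+a)U)}{U}=e_m+f_m\frac{\overline U^m}{U}+\sum_{l<m}\frac{\QQ((a_l-F_l)U)}{U}+\sum_{l\ge m}\frac{\QQ(a_lU)}{U}. $$
The first sum is flat, since $a_l-F_l$ is a flat multiple of $U^2$. Hence the right-hand side extends to a $C^{m-2}$ function whose derivatives up to that order are $O(\rho^m)$. As $m$ is arbitrary, the left-hand side extends to a flat function $V_0$.
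\end{proof}

\section{\bf Necessity of weak null convexity}\label{sec nec}

Here the boundary $(\I,\g,\gb)$ is arbitrary. Our aim is the following theorem.

\begin{thm}\label{nec}
Let $K\subset\I$ be compact. Suppose that the only weakly null convex function supported in $K$ is zero. Then there is a counterexample over some neighborhood of $K$.
\end{thm}

The proof takes four lemmas. Only the first uses the hypothesis on $K$.

\begin{lem}\label{cover}
Under the hypothesis of Theorem \ref{nec}, there are a relatively compact open set $D_1\supset K$ and tubes $T_1,\dots,T_\ell$, with cores $B_i$ and ends $N_i$, such that
\begin{gather}
D_1\times[\tfrac12,1]\subset B_1\cup\dots\cup B_\ell,\label{c1}\\
N_i\cap\big(D_1\times(0,\infty)\big)\subset\{y>1\}\cup B_1\cup\dots\cup B_{i-1}.\label{c2}
\end{gather}
\end{lem}

\begin{proof}
Let $O_0=\{(x,y): y>1\text{ or }x\notin K\}\subset\I\times(0,\infty)$. Let $O_{m+1}$ be the union of $O_m$ and the cores of all tubes whose ends lie in $O_m$. These sets are open. They are mapped into themselves by $y\mapsto\lambda y$ for $\lambda\ge1$, since this map takes tubes to tubes. Hence
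$$ O:=\bigcup_m O_m=\{y>\eta(x)\} $$
for an upper semicontinuous function $\eta$, with $0\le\eta\le1$ and $\eta=0$ off $K$.

Consider a positive height function along a regular segment which exceeds $\eta$ at both endpoints. The endpoints of its graph lie in some $O_m$, and so do the ends of a thin tube around the graph. Thus the whole graph lies in $O$. In the notation of \eqref{Liouville}, every affine function which exceeds $\eta/y_0$ at the endpoints of a short interval exceeds it on the whole interval. Therefore $\eta$ is weakly null convex. By hypothesis $\eta=0$, and so $K\times[\frac12,1]\subset O_m$ for some $m$.

We claim that for every compact $A\subset O_m$ there is a finite list of tubes with
$$ A\subset O_0\cup\bigcup_iB_i,\qquad N_i\subset O_0\cup\bigcup_{i'<i}B_{i'} . $$
For $m=0$ take the empty list. For $m>0$, cover $A\setminus O_{m-1}$ by finitely many cores of tubes whose ends lie in $O_{m-1}$. Their ends, together with the part of $A$ outside their cores, form a compact subset of $O_{m-1}$. Take a list for that subset and append the new tubes. This proves the claim.

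Apply it to $A=K\times[\frac12,1]$, which is disjoint from $O_0$. Each of the compact sets $N_i\setminus(\{y>1\}\cup\bigcup_{i'<i}B_{i'})$ projects into $\I\setminus K$. Hence \eqref{c1} and \eqref{c2} hold for a sufficiently small neighborhood $D_1$ of $K$.
\end{proof}

We place a tube in the spacetime by setting $\rho=\e y$. In the next lemma, $O(\e^k)$ refers to every $C^r(T)$ norm in the variables $(x,y)$, and $O(\e^\infty)$ means $O(\e^k)$ for all $k$.

\begin{lem}\label{beam}
Let $T$ be a tube, and let $\theta=\theta(z)\ge0$ be smooth, with $\theta=0$ for $|z|\le\delta$ and $\theta\ge1$ for $|z|\ge2\delta$. For small $\e>0$ there are smooth functions $v=e^\Phi$ and $w_0,\dots,w_{n+1}$ on $T$ such that
\begin{itemize}
\item[1.] $\Phi=O(\e^{-4})$, $\re\Phi=-\theta/\e+O(1)$ and $w_\alpha=O(1)$;
\item[2.] $v^{-1}\PP(vw_\alpha)=O(\e^\infty)$;
\item[3.] if $w=\sum\zeta_\alpha w_\alpha$ with $\zeta\in\CC^{n+2}$, then $|w|+|d_{x,y}w|\ge\e^3|\zeta|$ on $T$.
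\end{itemize}
\end{lem}

\begin{proof}
In the variables $(x,y)$,
$$ \PP=\Box_{\mathsf g_{\e y}}+\e^{-2}\big(\partial_y^2+k\,\partial_y+\mu y^{-2}\big), $$
where $k=(1-n)y^{-1}+\frac12\partial_y\log|\det\mathsf g_{\e y}|=O(1)$. Moreover
$$ \mathsf g_{\e y}^{-1}(d\varphi,d\varphi)=-\e^2y^2\gb(Z,Z)+\e^3r, $$
with $r=O(1)$ real. Take
$$ \Phi=i\e^{-4}\varphi+i\e^{-2}\big(\tfrac12Ry^2+f\big). $$
Substitution gives
$$ -\e^6v^{-1}\PP v=y^2\big(ZR+R^2-\gb(Z,Z)\big)+2Wf+(\partial_yf)^2+\e r+\e^2\mathcal R(f). $$
Here $\mathcal R(f)$ is a polynomial of degree at most two in the first and second derivatives of $f$, with coefficients $O(1)$. The first term vanishes by \eqref{Riccati}. Denote the remaining expression by $F(f)$, and let $I$ be integration along $W=\partial_s$ from $s=a$. Define
$$ f_1=\e\big(i\theta-\tfrac12Ir\big),\qquad f_{m+1}=f_m-\tfrac12IF(f_m). $$
Since $W\theta=0$, we have $F(f_1)=O(\e^2)$. Inductively, $f_m=O(\e)$ and $F(f_m)=O(\e^{m+1})$. By asymptotic summation there is $f$ with $f-f_m=O(\e^{m+1})$ for all $m$. Then $F(f)=O(\e^\infty)$ and $\operatorname{Im}f=\e\theta+O(\e^2)$, which gives the assertions about $\Phi$.

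For this $v$ and any $w=O(1)$,
\begin{equation}\label{transport}
\e^4v^{-1}\PP(vw)=2iWw+\e Yw+\e^2\partial_y^2w+\e^4\Box_{\mathsf g_{\e y}}w+O(\e^\infty),
\end{equation}
where $Y=O(1)$ is a complex vector field. Let $q_0,\dots,q_{n+1}$ be the functions $1,z_1,\dots,z_n,z_1^2$. They are annihilated by $W$. Successive integration along $W$ and asymptotic summation therefore give $w_\alpha=q_\alpha+O(\e)$ satisfying 2.

Suppose that $|\zeta|=1$ and that $|w|+|dw|<\e^3$ at some point. By \eqref{transport}, $|\partial_y^2w|\le C\e$ there. So $q=\sum\zeta_\alpha q_\alpha$ satisfies $|q|+|dq|+|\partial_y^2q|\le C\e$ at that point. Since $\partial_y^2q=2y_0^{-2}\zeta_{n+1}$, we find in turn that $\zeta_{n+1}$, then $\zeta_1,\dots,\zeta_n$, and then $\zeta_0$ are $O(\e)$. For small $\e$ this contradicts $|\zeta|=1$.
\end{proof}

Now take the tubes of Lemma \ref{cover}, and choose cutoffs $0\le\chi_i\le1$ which are compactly supported in the interior of $T_i$ and equal $1$ near $T_i'$. Order the pairs $\iota=(j,i)$, with $j\ge j_0$ and $1\le i\le\ell$, lexicographically, where $j_0$ is large. A subscript $\iota$ denotes the object attached to $T_i$ with $\e=2^{-j}$, placed in the spacetime. On $T_\iota$, $\rho$ is comparable to $2^{-j}$. In particular, the number of tubes through a point is bounded.

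Let $A_\iota=\exp(-2^{(j+i/\ell)/2})$. For complex numbers $|\zeta_{\iota\alpha}|\le1$, define on $(0,\rho_1)\times D_1$, with $\rho_1\le2^{-j_0}$,
$$ E=\Big(\sum_\iota A_\iota^2\chi_\iota^2|v_\iota|^2\Big)^{1/2},\qquad
U=\frac1E\sum_\iota A_\iota\chi_\iota v_\iota\sum_{\alpha}\zeta_{\iota\alpha}w_{\iota\alpha}. $$

\begin{lem}\label{sum}
The following hold, with bounds independent of the $\zeta_{\iota\alpha}$.
\begin{itemize}
\item[1.] $E$ is positive and flat, and $dE/E$ is tempered.
\item[2.] $U$ is tempered and $E^{-1}\PP(EU)$ is flat.
\item[3.] For each point $p$ there is an index $\iota$, depending only on $p$, such that the linear part of the affine map $(\zeta_{\iota\alpha})_\alpha\mapsto(U(p),dU(p))$ has an inverse of norm at most $\rho^{-C}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $p=(\rho,x)$, and choose $j'\ge j_0$ with $\frac12<2^{j'}\rho\le1$. By \eqref{c1}, $p$ lies in a core $B_{(j',i')}$. On a core $\chi_\iota=1$ and $|v_\iota|\ge c$, while $|v_\iota|\le C$ on the whole tube. Hence
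\begin{equation}\label{size}
\exp(-C\rho^{-1/2})\le E\le\exp(-c\rho^{-1/2}).
\end{equation}
Clearly $A_\iota|v_\iota|\le E$ on $T'_\iota$. We claim that
\begin{equation}\label{dominated}
A_\iota|v_\iota|\le\exp(-c\rho^{-1/2})\,E\qquad\text{on }T_\iota\setminus T'_\iota .
\end{equation}
Let $\iota=(j,i)$ and $p\in T_\iota\setminus T'_\iota$. If $|z|\ge2\delta$ at $p$, then $|v_\iota|\le Ce^{-2^j}$ and \eqref{size} suffices. Otherwise $p\in N_\iota$, and \eqref{c2} shows that $p\in B_{\iota'}$ for some $\iota'<\iota$. (In the case $y=2^j\rho>1$, note that $j'<j$.) Then $E(p)\ge cA_{\iota'}$, and
$$ \log(A_\iota/A_{\iota'})\le-\big(1-2^{-1/(2\ell)}\big)2^{j/2}. $$
This proves \eqref{dominated}.

By Lemma \ref{beam}, each derivative of $A_\iota\chi_\iota v_\iota$ and of $A_\iota\chi_\iota v_\iota w_{\iota\alpha}$ is bounded on $T_\iota$ by $A_\iota|v_\iota|\le E$ times a power of $1/\rho$. Thus $dE/E$ and $U$ are tempered, and $E$ is flat by \eqref{size}. Next,
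$$ \PP(\chi_\iota v_\iota w_{\iota\alpha})=\chi_\iota\PP(v_\iota w_{\iota\alpha})+[\PP,\chi_\iota](v_\iota w_{\iota\alpha}). $$
After multiplication by $A_\iota/E$, both terms are flat, uniformly in $\iota$. For the first this follows from Lemma \ref{beam}. The second is supported in $T_\iota\setminus T'_\iota$, where \eqref{dominated} applies. This proves 1 and 2.

By \eqref{dominated} and the bounded overlap, each $p$ lies in some $T'_\iota$ with $A_\iota|v_\iota(p)|\ge cE(p)$. Near $p$, the corresponding term of $U$ is
$$ \frac{A_\iota v_\iota}{E}\sum_\alpha\zeta_{\iota\alpha}w_{\iota\alpha}. $$
At $p$, the first factor has modulus at least $c$, and its differential is bounded by a power of $1/\rho$. The space of $1$-jets at $p$ has complex dimension $n+2$. So part 3 of Lemma \ref{beam} gives 3.
\end{proof}

\begin{lem}\label{generic}
Let $K\subset D\subset\subset D_1$, with $D$ open. The $\zeta_{\iota\alpha}$ can be chosen so that $\Delta(U)\ge\rho^C$ over $D$ for all small $\rho$.
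\end{lem}

\begin{proof}
Choose the $\zeta_{\iota\alpha}$ independently and uniformly in the unit disc. Put $\e=2^{-j}$ and consider the layer $[\e/2,\e]\times\overline D$, for large $j$. The constants below do not depend on $j$ or on the number $\nu\in(0,1)$. By part 2 of Lemma \ref{sum}, $|dU|$ and the local Lipschitz constant of $\Delta(U)$ are at most $\Lambda=\e^{-C_1}$ near the layer. By part 3, after conditioning on the other coefficients, $(U(p),dU(p))$ has a probability density bounded by $\e^{-C_2}$.

Consider the set of $(w,\xi)\in\CC\times\CC^{n+1}$ with
$$ |\xi|\le\Lambda,\qquad |w|+\min_\vartheta|\re(e^{i\vartheta}\xi)|\le2\nu. $$
It is covered by $C\Lambda/\nu$ sets of the form $\{|w|\le2\nu,\ |\re(e^{i\vartheta}\xi)|\le3\nu,\ |\xi|\le\Lambda\}$ with $\vartheta$ fixed. Its volume is thus at most $C\Lambda^{n+2}\nu^{n+2}$. Hence, for each $p$ in the layer,
$$ \operatorname{Prob}\big(\Delta(U)(p)\le2\nu\big)\le C\e^{-C_2}\Lambda^{n+2}\nu^{n+2}. $$
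The layer has dimension $n+1$, so it has a $\nu/\Lambda$-net of at most $C(\Lambda/\nu)^{n+1}$ points. Therefore the probability that $\Delta(U)\le\nu$ somewhere in the layer is at most $\e^{-C_3}\nu$. Take $\nu=\e^{C_3+1}$. By the Borel--Cantelli lemma, almost surely this happens for only finitely many $j$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{nec}}]
Choose $D$ and $U$ as in Lemma \ref{generic}. By Lemma \ref{sum}, Lemma \ref{division} applies to $\QQ=E^{-1}\PP E$. For small $\rho$ we have $|a|<\frac12$. The functions
$$ u=(1+a)EU,\qquad V=\frac{\rho^2V_0}{1+a} $$
are flat and satisfy \eqref{KG}. In $\rho>0$, $u$ has the same zero set as $U$, and this set has codimension two. So $(u,V)$ is a counterexample over $D$.
\end{proof}

\section{\bf Null convexity on the standard boundary}\label{sec std}

From now on the boundary is standard, and its points are written $(t,x)$ with $x\in S^{n-1}\subset\RR^n$. We pass from weak null convexity to the GNCC, and deduce Theorem \ref{main}.

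The null geodesics are the curves $\gamma(t)=(t,x(t))$, where $x(t)$ is a great circle of unit speed. In particular $x(t\pm\pi)=-x(t)$. Condition \eqref{weak} reads $f''+f\ge0$. On a closed interval of length less than $\pi$ there is a positive height function. Hence, by \eqref{Liouville}, if $f\ge0$ satisfies \eqref{weak}, then
\begin{equation}\label{length}
\text{every component of $\{f>0\}$ has length at least $\pi$.}
\end{equation}
We will also use a local frame $X_1,\dots,X_n$ of null vector fields near a point $p_0$. The map
\begin{equation}\label{chart}
(s_1,\dots,s_n)\mapsto p_n,\qquad p_k=\exp_{p_{k-1}}(s_kX_k),
\end{equation}
is a local diffeomorphism at $0$. Thus nearby points are joined by short broken null geodesics.

\begin{lem}\label{kernel}
A smooth function $\eta$ on a connected open set satisfies $\LL\eta(X)=0$ for all null $X$ if and only if
\begin{equation}\label{linear}
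\eta=A\cos t+B\sin t+b\cdot x,\qquad A,B\in\RR,\quad b\in\RR^n .
\end{equation}
\end{lem}

\begin{proof}
The functions \eqref{linear} satisfy $f''+f=0$ along null geodesics. Conversely, for every unit vector $\omega$ tangent to the sphere, the equation says
$$ \eta_{tt}+2\,\omega(\eta_t)+\nabla_S^2\eta(\omega,\omega)+\eta=0. $$
The part odd in $\omega$ shows that locally $\eta=\eta_1(t)+\eta_2(x)$. Then $\eta_1''+\eta_1$ is constant, and we make it zero by moving a constant to $\eta_2$. Now $\eta_2''+\eta_2=0$ along great circles, so $\eta_2$ agrees with the function $b\cdot x$ that has the same $1$-jet at a given point. Thus \eqref{linear} holds locally, and by analyticity globally.
\end{proof}

For a nonempty compact set $K$, write $J^+(K)=\{t\ge t_-(x)\}$ and $J^-(K)=\{t\le t_+(x)\}$. The functions $t_\pm$ are $1$-Lipschitz. We call $K$ {\it thin} if $t_+-t_-<2\pi$ everywhere. A thin set has a thin compact neighborhood.

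\begin{lem}\label{structure}
Let $\eta\not\equiv0$ be weakly null convex with thin compact support $K$. Then there are $1$-Lipschitz functions $\sigma_-<\sigma_+$ on $S^{n-1}$ such that
$$ K=\{\sigma_-(x)\le t\le\sigma_+(x)\}, $$
and $\eta>0$ in the interior of $K$.
\end{lem}

\begin{proof}
Since $K$ is thin, the open set
$$ M=\{t_+(-x)-\pi<t<t_-(-x)+\pi\} $$
is connected and meets every null geodesic $\gamma$. Let $(a,b)$ be a component of $\{\eta\circ\gamma>0\}$, and let $\gamma(t)\in M$. Then $\gamma(t+\pi)\notin J^-(K)$, whereas $\gamma(b)\in K$. Hence $t+\pi>b$, and likewise $t-\pi<a$. By \eqref{length}, $a<t<b$.

Thus $\{\eta\circ\gamma>0\}$ is either empty or a single interval containing $\gamma^{-1}(M)$. In particular $\eta$ is positive somewhere in $M$. By \eqref{chart} and connectedness, it is positive on all of $M$.

Let $F_+$ be the set of zeros of $\eta$ lying above $M$. A future null ray from $p\in F_+$ stays above $M$. So on its geodesic the interval of positivity precedes $p$, and the ray lies in $F_+$. Every point of $J^+(p)$ is reached from $p$ by a broken future null geodesic, and therefore $J^+(p)\subset F_+$. Consequently $\sigma_+(x)=\inf\{t:(t,x)\in F_+\}$ is $1$-Lipschitz, and
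$$ \{t>\sigma_+\}\subset F_+\subset\{t\ge\sigma_+\}. $$
The zeros below $M$ define $\sigma_-$ in the same way.
\end{proof}

\begin{lem}\label{strict}
Let $n\ge3$, and let $\eta$ and $K$ be as in Lemma \ref{structure}. Then every neighborhood $D$ of $K$ contains the closure of a domain which satisfies the GNCC and is bounded by two spacelike Cauchy hypersurfaces.
\end{lem}

\begin{proof}
The group $\Gamma=\RR\times SO(n)$ preserves $\g$ and $\gb$. As $n\ge3$, it acts transitively on the manifold $\mathcal N$ of null vectors with $dt(X)=1$. For $0\le\chi\in C_c^\infty(\Gamma)$, positive at the identity, put
$$ \eta_\chi(p)=\int_\Gamma\chi(h)\,\eta(hp)\,dh . $$
This function is smooth and weakly null convex, and it is nonzero by Lemma \ref{structure}. If $\supp\chi$ is small, its support is thin and lies in $D$. We may therefore assume that $\eta$ itself is smooth. Let $\sigma_\pm$ be the functions of Lemma \ref{structure} for this $\eta$.

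Let $X\in\mathcal N$ be based at a point $p$ of the graph of $\sigma_+$ or $\sigma_-$. We claim that $\LL\eta$ does not vanish identically near $X$ in $\mathcal N$. On each fiber of $\mathcal N$, which is a connected sphere $S^{n-2}$, the function $\LL\eta$ is real analytic. So if the claim failed, $\LL\eta$ would vanish on all fibers near $p$, and $\eta$ would be analytic near $p$ by Lemma \ref{kernel}. This is impossible, since $\eta$ is positive on one side of the graph and zero on the other.

Choose $r>0$ with $\{\sigma_--3r\le t\le\sigma_++3r\}\subset D$. Then choose $\chi$ with $\supp\eta_\chi\subset\{\sigma_--r<t<\sigma_++r\}$. We have $\LL\eta_\chi\ge0$ on $\mathcal N$. By the claim and transitivity, the inequality is strict over the two graphs. Hence there is $r'\in(0,r)$, with $4r'<\min(\sigma_+-\sigma_-)$, such that
\begin{equation}\label{shoulder}
\LL\eta_\chi>0\quad\text{on $\mathcal N$ over }\{|t-\sigma_\pm|\le2r'\}.
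\end{equation}
Take smooth functions $\tau_\pm$ with $|\tau_\pm-\sigma_\pm|<r'$ and $|d\tau_\pm|<1$ in the round metric. They are obtained by averaging $\sigma_\pm$ over small rotations and multiplying by a constant slightly less than $1$. Let $b$ be a smooth function on $\RR$, positive on $(-\infty,2r)$, with
$$ b(s)=1\ \text{ for } s\le-r',\qquad b(s)=e^{-\lambda s}-e^{-2\lambda r}\ \text{ for } s\ge r'. $$
Put
$$ \beta=b(t-\tau_+)\,b(\tau_--t),\qquad D'=\{\tau_--2r<t<\tau_++2r\}. $$
Then $\supp\eta_\chi\subset D'\subset\subset D$. Over $\tau_-+r'\le t\le\tau_+-r'$ we have $\LL\beta=1$ on $\mathcal N$. Over $r'\le s\le2r$, where $s=t-\tau_+$, we have
$$ \LL\beta(X)=b''(s)(Xs)^2+b'(s)\nabla^2s(X,X)+b(s)\ge e^{-\lambda s}(c\lambda^2-C\lambda)>0 $$
for large $\lambda$, because $Xs\ge1-\max|d\tau_+|>0$. The same holds with $s=\tau_--t$. The rest of $\overline{D'}$ is covered by \eqref{shoulder}.

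Hence, for small $\delta>0$, the function $\eta_\chi+\delta\beta$ satisfies $\LL(\eta_\chi+\delta\beta)>0$ on $\mathcal N$ over $\overline{D'}$. It is positive in $D'$ and zero on $\partial D'$. By compactness, $D'$ satisfies the GNCC.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
If 1 holds, then 3 holds for any open $D''$ with $D'\subset\subset D''\subset\subset D$, by Theorem \ref{CS thm}. If 3 holds, then Theorem \ref{nec} with $K=\overline{D''}$ gives 2.

Assume 2, and let $K\subset D$ be the support of the given function. If $K$ is thin, Lemma \ref{strict} gives 1 and the last assertion. Otherwise, after a time translation, $J^+(K)\cap J^-(K)$ contains two points $(0,x_0)$ and $(2\pi,x_0)$. By causal convexity, $D$ contains the compact set $K_1$, where
$$ K_\lambda=\{0\le t\le2\pi,\ \cos t\le\lambda\,x\cdot x_0\}. $$
Hence $K_\lambda\subset D$ for some $\lambda<1$ close to $1$. This set is thin, since it lies in $\{0<t<2\pi\}$. It is the support of the function equal to $\max(\lambda\,x\cdot x_0-\cos t,0)$ for $0\le t\le2\pi$ and to zero elsewhere. That function is weakly null convex by Lemma \ref{kernel} and \eqref{Liouville}. So Lemma \ref{strict} applies in this case too.
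\end{proof}

\section{\bf Unique continuation from nontrapping slabs}\label{sec slab}

We finish by determining which slabs of critical width behave like the strip $\{0\le t\le\pi\}$.

\begin{defn}
Let $\sigma$ be a smooth real function on $S^{n-1}$ with $|d\sigma|<1$ in the round metric, and let $\delta>0$. The {\it slabs} associated with $\sigma$ are
\begin{align*}
K_\sigma&=\{\sigma(x)\le t\le\sigma(-x)+\pi\},\\
D_{\sigma,\delta}&=\{\sigma(x)-\delta<t<\sigma(-x)+\pi+\delta\}.
\end{align*}
We call $\sigma$ {\it round} if some nonzero function of the form \eqref{linear} vanishes on its graph.
\end{defn}

Along a null geodesic, $t-\sigma(x(t))$ has positive derivative and a unique zero $t_0$, which depends smoothly on the geodesic. Since $x(t-\pi)=-x(t)$, the geodesic lies in $K_\sigma$ exactly for $t_0\le t\le t_0+\pi$. It therefore meets $D_{\sigma,\delta}$ in an interval longer than $\pi$, on which every height function has a zero. So $D_{\sigma,\delta}$ is nontrapping for every $\sigma$ and $\delta$.

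\begin{thm}\label{slab}
Assume that the boundary is standard.
\begin{itemize}
\item[1.] If $n\ge2$ and $\sigma$ is not round, then there is a counterexample over $D_{\sigma,\delta}$ for all small $\delta>0$.
\item[2.] If $n\ge3$ and $\sigma$ is round, then there is no counterexample over $D_{\sigma,\delta}$ for any $\delta>0$.
\end{itemize}
\end{thm}

For $\sigma=0$, part 2 is the result of \cite{HS1}.

\begin{proof}
Let $\eta$ be weakly null convex and supported in $K_\sigma$. Along a null geodesic, $f=\eta\circ\gamma$ is continuous and supported in $[t_0,t_0+\pi]$, and $\nu=f''+f$ is a nonnegative measure. Integration by parts gives $\int\sin(t-t_0)\,d\nu=0$. Hence $\nu=0$ on $(t_0,t_0+\pi)$, and
\begin{equation}\label{sine}
f(t)=a\sin(t-t_0),\qquad t_0\le t\le t_0+\pi,
\end{equation}
for a constant $a$ depending on the geodesic.

Use the chart \eqref{chart} at an interior point $p_0$ of $K_\sigma$. By \eqref{sine}, at each of its $n$ steps $\eta$ is multiplied by a positive quotient of sines, which is a smooth function of $(s_1,\dots,s_n)$. Thus $\eta$ is smooth in the interior of $K_\sigma$. By \eqref{sine} and Lemma \ref{kernel}, it agrees there with a function of the form \eqref{linear}, and this function vanishes on the graph of $\sigma$. If $\sigma$ is not round, we conclude that $\eta\equiv0$. Theorem \ref{nec} then gives a counterexample over a neighborhood of $K_\sigma$, which proves 1.

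If $\sigma$ is round, take a nonzero function \eqref{linear} vanishing on its graph. It satisfies \eqref{sine} along every null geodesic. By the same chart, its zero set is open in the connected interior of $K_\sigma$, and hence empty. Its absolute value on $K_\sigma$, extended by zero, is weakly null convex. Since $D_{\sigma,\delta}$ is causally convex, 2 follows from Theorem \ref{main}.
\end{proof}

\begin{rmk}
If $\sigma\not\equiv0$ vanishes on a nonempty open set, then it is not round. Indeed, vanishing of \eqref{linear} over that set forces $A=0$ and $b=0$, and then $B\sin\sigma\equiv0$ forces $B=0$. Such functions $\sigma$ can be arbitrarily small in $C^\infty$.
\end{rmk}

\end{document}
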